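\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hg}{\textup{H}_g}
\newcommand{\Tg}{\textup{T}_g}
\newcommand{\MCG}{\textup{MCG}}
\newcommand{\Hil}{\textup{Hil}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{Generating Hilden Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P\Hil_n^g$ be the pure Hilden braid group of $n$ trivial arcs in a
handlebody of genus $g$. Bellingeri and Cattabriga proved that it is
generated by elementary twists, slides of arcs and admissible slides of
meridian disks. We give a short proof of their theorem for all $g$ and $n$,
by labelling the arcs of the boundary surface with cosets and performing one
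disk surgery argument. The proof uses only finitely many of the generators.
Hence Hilden braid groups are finitely generated in every genus, which
Bellingeri and Cattabriga left open for $g>1$.
\end{abstract}

\section{Introduction}

Hilden \cite{Hil} found generators for the group of those mapping classes of a
punctured sphere that extend over a ball containing a trivial system of arcs,
and Birman \cite{B2} used them to compare plat presentations of a link.
Cattabriga and Mulazzani \cite{CM} replaced the ball with a handlebody. The
classes which, in addition, become trivial when the punctures are forgotten
form the Hilden braid group $\Hil_n^g$ of Bellingeri and Cattabriga \cite{BC},
a group related to plat closures in closed 3-manifolds (see also \cite{CG}).
The main result of \cite{BC}, Theorem~2 there, gives an infinite set of
generators for its pure subgroup $P\Hil_n^g$. Their Theorem~3 deduces
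generators for $\Hil_n^g$.

Here we prove both theorems by a simpler method. We give each arc of the
boundary surface a label, which is a coset of the subgroup spanned by the
proposed generators, and we call a curve balanced if its two halves have the
same label. Since equality is transitive, whenever two of the three curves in
a theta graph are balanced, so is the third. Surgery on a disk produces just
such a graph. The theorem thus reduces to a single computation in an annulus,
and no homeomorphism has to be constructed during the surgery. Apart from
elementary topology, we only need the standard descriptions of point pushing
and of capping a boundary component. We also obtain a finite generating set.
The question of its existence is left open in \cite[Section~3]{BC}, and we
know of no earlier answer when $g,n\geq2$.

Section~\ref{defs} fixes the notation and compares our argument with the
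earlier ones. Section~\ref{gens} describes the generators and contains the
proofs (Theorems~\ref{pure} and~\ref{full}).

\section{Hilden groups: definitions and earlier proofs}\label{defs}

As is customary in dimensions two and three, all maps, isotopies and
submanifolds are taken to be piecewise linear. Arcs are embedded, curves are
simple and closed, and $T_c$ is the Dehn twist along a curve $c$.

Let $\Hg$ be an oriented handlebody of genus $g\geq0$ with boundary $\Tg$. We
view it as a ball with 1-handles $V_1,\ldots,V_g$. The handle $V_k$ is
attached along two meridian disks $B_k$ and $B'_k$, and $b_k=\partial B_k$.
Let $\A_n=A_1\cup\cdots\cup A_n$ be a \emph{trivial system of arcs}: the $A_i$
are properly embedded, and there are disjoint disks $D_i$, missing the handles,
with $\partial D_i=A_i\cup a_i$ and $a_i=D_i\cap\Tg$. We orient $a_i$ from its
endpoint $P_{i,1}$ to its endpoint $P_{i,2}$, and write $\PP_{2i}$ for the set
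of endpoints of $a_1,\ldots,a_i$.

Choose disjoint thin regular neighbourhoods $N_i$ of the disks $D_i$. The
boundary of the ball $N_i$ consists of the disk $\delta_i=N_i\cap\Tg$ and a
properly embedded disk $E_i$, which meet along a curve $d_i$. We set
$$\BB=B_1\cup\cdots\cup B_g\cup E_1\cup\cdots\cup E_n .$$
Note that $\BB$ is disjoint from $\A_n$. Cutting $\Tg$ along $\partial\BB$
yields the disks $\delta_i$ and one planar surface $Q$.

Let $\MCG_{2n}(\Tg)$ be the orientation preserving mapping class group of the
pair $(\Tg,\PP_{2n})$. A class belongs to the \emph{Hilden braid group}
$\Hil_n^g$ if it is the restriction of a homeomorphism of $(\Hg,\A_n)$ and
becomes trivial when the marked points are forgotten. The classes in
$\Hil_n^g$ that fix each marked point form the \emph{pure} Hilden braid group
$P\Hil_n^g$. An extension of a pure class preserves each arc $A_i$.

\medskip

The proof in \cite{BC} compares the image of $D_n$ with the disks $D_i$. Each
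intersection is removed by an explicit product of slides, found by determining
which arcs and handles lie on one side of an auxiliary disk. A second such
analysis makes the disks coincide, and the slides must be chosen so as not to
move the arcs already treated. The proof ends with the generators of framed
surface braid groups found in \cite{BG}.

Two special cases have other proofs. In genus zero, besides \cite{Hil}, there
are presentations due to Tawn \cite{T1,T2}, who uses a complex of disk systems,
and to Brendle and Hatcher \cite{BH}. The work closest to ours is that of
Scharlemann \cite{S}, who gives finitely many generators for the group of
motions of \emph{one} trivial arc in a handlebody; Iguchi \cite{I} showed that
this group is finitely presented for $g\geq2$. Scharlemann's first proof
uses two inductions on intersections of disks, a lemma on replacing a meridian
disk, and the theorem that such replacements connect all complete meridian
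systems. His second proof uses thin position.

We take from the proof of \cite[Lemma~3.3]{S} the observation that pushing an
endpoint around a curve carries one half of the curve to the other. The
surgery of disks along innermost circles and outermost arcs is classical, and
the word ``balanced'', for cycles obeying the two-out-of-three rule in theta
graphs, comes from \cite{Z}. What we add is the labelling, which makes this
rule automatic and lets us keep the system $\BB$ fixed throughout.

\section{Generators of $P\Hil_n^g$ and $\Hil_n^g$}\label{gens}

We first recall the five families of mapping classes used in \cite{BC}.

\begin{description}
\item[Intervals] The interval $\iota_i$ is the half twist along $a_i$,
supported in $\delta_i$.

\item[Elementary exchanges] For $i<n$, the exchange $\lambda_i$ swaps the
pairs $(\delta_i,a_i)$ and $(\delta_{i+1},a_{i+1})$, respecting orientations.
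It is supported in a disk that misses the handles and the other $\delta_j$.

\item[Elementary twists] These are the classes $s_i=T_{d_i}=\iota_i^2$.

\item[Slides of arcs] Let $C\subset\Tg\setminus\PP_{2n}$ be an oriented curve
crossing $a_i$ once. A thin regular neighbourhood of $C\cup a_i$ is an annulus,
with left boundary $C_1$ and right boundary $C_2$. The slide of $a_i$ along
$C$ is $S_{i,C}=T_{C_1}^{-1}T_{C_2}s_i^{\pm1}$. The sign, which will play no
role, is $+$ when $P_{i,1}$ is on the right of $C$. These slides form the set
$\mathcal S_n^g$.

\item[Admissible slides of meridian disks] Let $\Tg(k)$ be the boundary of the
handlebody left by removing $V_k$. An oriented curve
$C\subset\Tg(k)\setminus(B'_k\cup\PP_{2n})$ is admissible if it meets $B_k$ in
one arc and is null-homotopic in $\Tg(k)\setminus B'_k$. Let $C_1$ and $C_2$
be the left and right boundaries of a thin regular neighbourhood of
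$C\cup B_k$. If the marked points are ignored, one of them bounds a disk in
$\Tg$ and the other is parallel to $b_k$. The slide of $B_k$ along $C$ is
$M_{k,C}=T_{C_1}^{-1}T_{C_2}T_{b_k}^{\pm1}$, with the sign $+$ when $C_1$ is
the curve parallel to $b_k$. These slides and the analogous slides of the
disks $B'_k$ form the set $\mathcal M_n^g$.
\end{description}

\begin{rem}\label{belong}
All these classes lie in $\Hil_n^g$, and those of the last three families lie
in $P\Hil_n^g$. Indeed, the definitions show that they become trivial when the
marked points are forgotten. Intervals and exchanges extend by turning or
swapping the balls $N_i$, while $s_i$ and $T_{b_k}$ extend as twists along
$E_i$ and $B_k$. To extend the factor $T_{C_1}^{-1}T_{C_2}$ of a slide, remove
$N_i$ (respectively $V_k$) from $\Hg$. On the new boundary, $C_1$ and $C_2$
cobound an annulus containing $E_i$ (respectively the sliding disk) and no
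marked point. There $T_{C_1}^{-1}T_{C_2}$ is isotopic to the identity, with
support near the annulus. Spreading this isotopy over a thin collar gives a
homeomorphism which is the identity on the remaining arcs and on the disks
along which we cut. It extends by the identity over the removed piece.
\end{rem}

We single out some particularly simple elements. Let $c$ be one of the curves
$b_1,\ldots,b_g,d_1,\ldots,d_{i-1}$. Choose an arc $e\subset\Tg$ from $P_{i,2}$
to $c$ whose interior misses $a_i$, the handles and the disks $\delta_j$ with
$j\neq i$. Let $c'$ be the boundary component, on the side of $e$, of a thin
regular neighbourhood of $c\cup e$. The class
$$u_{i,c}=T_{c'}T_c^{-1}$$
pushes $P_{i,2}$ once around $c$. It can also be read as a slide. Let $C$ be
the curve that starts on $B_k$ (if $c=b_k$) or on $a_j$ (if $c=d_j$), follows
$e$, encircles $P_{i,2}$ and returns along $e$. In the first case $C$ is
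admissible. In both cases one of $C_1,C_2$ is $c'$, and the other bounds a disk
with a single marked point, so that its twist is trivial. Therefore
\begin{equation}\label{push}
u_{i,b_k}=M_{k,C}^{\pm1},\qquad u_{i,d_j}\in S_{j,C}^{\pm1}\langle s_j\rangle .
\end{equation}

For $i=1,\ldots,n$, let $X_i\subset P\Hil_n^g$ be any set consisting of
\begin{itemize}
\item the twist $s_i$;
\item the slides of $a_i$ along $2g+2i-2$ curves which cross $a_i$ at its
midpoint and generate $\pi_1(\Tg\setminus\PP_{2i-2})$, based at that point
(for instance, the standard generators);
\item one push $u_{i,c}$ for each $c\in\{b_1,\ldots,b_g,d_1,\ldots,d_{i-1}\}$.
\end{itemize}
Let $G$ be the subgroup generated by $X_1\cup\cdots\cup X_n$. Our aim is to
show that $G=P\Hil_n^g$.

\medskip

Put $\Sigma=\Tg\setminus\PP_{2n-2}$, so that $P_{n,1}$ and $P_{n,2}$ are
ordinary points of $\Sigma$. By an isotopy in $\Sigma$ we mean an ambient
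isotopy of $\Tg$ fixing $\PP_{2n-2}$. Let $\Gamma$ be the group of
homeomorphisms (not isotopy classes) that are isotopic to the identity in
$\Sigma$. The following fact is standard.

\begin{prop}\label{stab}
If $f\in\Gamma$ preserves the oriented arc $a_n$, then its class in
$\MCG_{2n}(\Tg)$ is a word in $s_n$ and the slides of $a_n$ along any given
finite family of curves that cross $a_n$ at its midpoint $*$ and generate
$\pi_1(\Sigma,*)$. In particular this class lies in $G$.
\end{prop}

\begin{proof}
After an isotopy fixing $\PP_{2n}$, both $f$ and the given slides are the
identity on a thin disk neighbourhood $\delta$ of $a_n$. By the Birman exact
sequence (\cite{B1}, \cite[Section~4.2]{FM}), the mapping classes of
$(\Sigma,*)$ that become trivial when $*$ is forgotten are the image of
$\pi_1(\Sigma,*)$ under point pushing, and the push along a simple loop $C$ is
$(T_{C_1}^{-1}T_{C_2})^{\pm1}$. So, for some word $w$ in the given slides,
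$w^{-1}f$ is isotopic to the identity in $\Sigma$ relative to $*$. By the
capping sequence \cite[Proposition~3.19]{FM}, a homeomorphism with this
property which is the identity on $\delta$ is isotopic, relative to $\delta$,
to a power of $T_{\partial\delta}=s_n$. We have used only the exactness of the
two sequences in the middle, which needs no condition on the Euler
characteristic.
\end{proof}

Let $K\subset\Gamma$ be the subgroup of the homeomorphisms that fix $P_{n,1}$
and $P_{n,2}$ and whose class lies in $G$. Any arc can be shrunk and then moved
around the connected surface $\Sigma$, so every oriented arc
$\alpha\subset\Sigma$ equals $h(a_n)$ for some $h\in\Gamma$. We define the
\emph{label} of $\alpha$ to be the coset
$$[\alpha]=hK\in\Gamma/K .$$
By Proposition~\ref{stab} it does not depend on the choice of $h$. Moreover:
\begin{itemize}
\item[(i)] $[f(\alpha)]=f[\alpha]$ for all $f\in\Gamma$;
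\item[(ii)] arcs which are isotopic in $\Sigma$ relative to their endpoints
have the same label.
\end{itemize}
Property (i) is immediate. For (ii), if $f$ is the end of such an isotopy of
$\alpha=h(a_n)$, then $h^{-1}fh$ is trivial in $\MCG_{2n}(\Tg)$, and so
$fhK=hK$.

We call a curve $c\subset\Sigma$ \emph{balanced} if, for two distinct points
$x,y\in c$, the two subarcs of $c$ going from $x$ to $y$ have the same label.
An isotopy sliding along $c$ takes $(x,y)$ to any other such pair. Hence, by
(i), being balanced is independent of $x$ and $y$, and depends only on the
isotopy class of $c$ in $\Sigma$. By (ii), the boundary of a disk in $\Sigma$
is balanced. Finally, three arcs from $x$ to $y$ with disjoint interiors form a
\emph{theta graph}, and comparing their three labels gives the rule
\begin{itemize}
\item[($\theta$)] if two of the three curves in a theta graph are balanced,
then so is the third.
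\end{itemize}

\begin{prop}\label{planar}
Every curve in $Q$ is balanced.
\end{prop}

\begin{proof}
Let $c$ be one of $b_1,\ldots,b_g,d_1,\ldots,d_{n-1}$, and let $e$ be the arc
that defines $u_{n,c}$. Identify a regular neighbourhood of $c\cup e\cup a_n$
in $\Sigma$ with $\mathbb R/\mathbb Z\times[-2,2]$, with coordinates $(x,y)$,
in such a way that
$$c=\{y=-1\},\qquad e=\{\tfrac12\}\times[-1,0],\qquad
a_n=\{(\tfrac{1-y}{2},y)\mid 0\leq y\leq1\}.$$
Let $\varphi(x,y)=(x+|y|,y)$ for $|y|\leq1$, and let $\varphi$ be the identity
elsewhere. This is a product of opposite twists along the circles
$y=\pm\frac12$. So it represents $u_{n,c}^{\pm1}$ and lies in $K$, which gives
$[\varphi(a_n)]=[a_n]$. But $a_n$ and $\varphi(a_n)$ are the two halves of the
curve $\{y=|2x-1|,\ 0\leq x\leq1\}$, which is isotopic to $c$. Thus $c$ is
balanced. So is $d_n$, which bounds a disk in $\Sigma$.

Any curve in the interior of $Q$ bounds a disk with $r\geq0$ holes, the holes
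being boundary components of $Q$. If $r\leq1$ the curve is balanced by the
above. If $r\geq2$, cut this region along an arc into two disks with fewer
holes, and apply ($\theta$) and induction on $r$.
\end{proof}

\begin{prop}\label{surgery}
Let $F$ be a disk embedded in $\Hg$.
\begin{itemize}
\item[(a)] If $F\cap\Tg=\partial F$ and $F\cap\A_n=\emptyset$, then
$\partial F$ is balanced.
\item[(b)] If $F\cap\Tg$ is an arc $\alpha$ from $P_{n,1}$ to $P_{n,2}$, with
$\partial F=A_n\cup\alpha$ and $F\cap\A_n=A_n$, then $[\alpha]=[a_n]$.
\end{itemize}
\end{prop}

\begin{proof}
As $\BB$ misses $\A_n$, a small isotopy supported away from $\A_n$ makes $F$
transverse to $\BB$. We prove both statements by induction on the number of
components of $F\cap\BB$.

Suppose that $F\cap\BB=\emptyset$. In case (a), either $\partial F\subset Q$ or
$F$ lies in a ball $N_j$. In the second event $F$ separates $N_j$ and misses
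$A_j$, so $\partial F$ encloses in $\delta_j$ both endpoints of $A_j$ or
neither. It is then parallel to $d_j$ or bounds a disk in $\Sigma$. So (a)
follows from Proposition~\ref{planar}. In case (b) we have $F\subset N_n$. Then
$\alpha$ and $a_n$ are arcs with the same endpoints in the interior of the
disk $\delta_n\subset\Sigma$, and (ii) applies.

Otherwise some component $l$ of $F\cap\BB$ cuts off from $\BB$ a disk $\Delta$
with $\Delta\cap F=l$: take an innermost circle or, if there are no circles, an
outermost arc. If $l$ is a circle, replace the disk that it bounds in $F$ by
$\Delta$, and push $\Delta$ off $\BB$. This lowers the number of components
without changing $\partial F$, and we are done.

If $l$ is an arc, it divides $F$ into disks $F_1$ and $F_2$, where
$A_n\subset F_1$ in case (b). Put $\beta=\Delta\cap\Tg$. Each of the disks
$F_1\cup\Delta$ and $F_2\cup\Delta$ meets $\BB$ in fewer components than $F$
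once $\Delta$ is pushed off $\BB$. So the proposition holds for both.

In case (a), their boundaries are two of the three curves in the theta graph
$\partial F\cup\beta$. By ($\theta$) the third, $\partial F$, is balanced.

In case (b), write $\alpha$ as a concatenation $\alpha_-\alpha_0\alpha_+$ with
$\alpha_0=F_2\cap\Tg$. The disk $F_1\cup\Delta$ gives
$[\alpha_-\beta\alpha_+]=[a_n]$, and the disk $F_2\cup\Delta$ shows that the
curve $\alpha_0\cup\beta$ is balanced. Isotope this curve in $\Sigma$ by
pushing two thin fingers along $\alpha_-$ and $\alpha_+$, until their tips
reach $P_{n,1}$ and $P_{n,2}$. It remains balanced, and its two halves are now
isotopic, relative to their endpoints, to $\alpha$ and to
$\alpha_-\beta\alpha_+$. Hence $[\alpha]=[\alpha_-\beta\alpha_+]=[a_n]$.
\end{proof}

We can now prove the theorem of Bellingeri and Cattabriga, together with its
finite version.

\begin{thm}\label{pure}
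For all $g\geq0$ and $n\geq1$, the set
$\mathcal M_n^g\cup\mathcal S_n^g\cup\{s_1,\ldots,s_n\}$ generates
$P\Hil_n^g$. In fact $P\Hil_n^g$ is generated by $X_1\cup\cdots\cup X_n$, a set
of at most $3gn+n(3n-1)/2$ elements.
\end{thm}

\begin{proof}
By Remark~\ref{belong} and \eqref{push}, the first statement follows from the
second. We prove that $G=P\Hil_n^g$ by induction on $n$, starting from the
trivial group $P\Hil_0^g$.

Let $\sigma\in P\Hil_n^g$. Forgetting the last arc defines a homomorphism
$P\Hil_n^g\to P\Hil_{n-1}^g$, which sends $X_1,\ldots,X_{n-1}$ to sets of the
same kind. By induction it maps $G$ onto $P\Hil_{n-1}^g$. So, after multiplying
by an element of $G$, we may assume that $\sigma$ is in its kernel. Then
$\sigma$ is represented by some $f\in\Gamma$ which extends to a homeomorphism
$\bar f$ of $\Hg$ preserving each $A_i$. Proposition~\ref{surgery}(b), applied
to the disk $\bar f(D_n)$, gives
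$$fK=[f(a_n)]=[a_n]=K .$$
Thus $f\in K$, that is, $\sigma\in G$.
\end{proof}

It remains to pass to the whole group $\Hil_n^g$. Take standard generators of
$\pi_1(\Tg\setminus(\delta_2\cup\cdots\cup\delta_n))$ based at the midpoint of
$a_1$: a meridian and a longitude for each handle, and a lasso around each
$\delta_r$, $r\geq2$. Let $m_{1,k}$ and $l_{1,k}$ be the slides of $a_1$ along
the $k$-th meridian and longitude. Let $s_{1,r}$ be its slide along a loop
$\gamma_r$ which follows the tail of the $r$-th lasso into $\delta_r$ and
encircles just one endpoint of $a_r$. The next statement is
\cite[Theorem~3]{BC}, with $\mathcal M_n^g$ reduced to $g$ of its elements.

\begin{thm}\label{full}
The following elements generate $\Hil_n^g$:
\begin{itemize}
\item[(1)] $\iota_1$ and $\lambda_1,\ldots,\lambda_{n-1}$;
\item[(2)] the arc slides $m_{1,k}$, $l_{1,k}$ and $s_{1,r}$, for
$1\leq k\leq g$ and $2\leq r\leq n$;
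\item[(3)] the admissible meridian slides $u_{1,b_1},\ldots,u_{1,b_g}$.
\end{itemize}
\end{thm}

\begin{proof}
Let $L$ be the subgroup that they generate. It contains every $\iota_r$, hence
every $s_r$, and also the slide $\iota_rs_{1,r}\iota_r^{-1}$ of $a_1$ along
$\iota_r(\gamma_r)$. The loops $\gamma_r$ and $\iota_r(\gamma_r)$, with their
common tail removed, generate $\pi_1(\delta_r\setminus\PP_{2n})$. By van
Kampen's theorem, all these loops together with the meridians and longitudes
generate the fundamental group of the complement of the endpoints of
$a_2,\ldots,a_n$. So Proposition~\ref{stab}, with $a_1$ in the role of $a_n$,
shows that $L$ contains every slide of $a_1$.

Conjugating by products of the $\lambda_j$, we find in $L$ the whole of
$\mathcal S_n^g$, and a push $u_{i,b_k}$ for each $i$ and $k$. By \eqref{push}
and Theorem~\ref{pure}, $L$ contains $P\Hil_n^g$. Finally, an element of
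$\Hil_n^g$ permutes the arcs $A_i$, so it permutes $\PP_{2n}$ preserving the
partition into the pairs $\{P_{i,1},P_{i,2}\}$. Each such permutation is
induced by a word in $\iota_1$ and the $\lambda_j$. Therefore $L=\Hil_n^g$.
\end{proof}

\end{document}
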